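# Learning to Price for a Nonlinear Buyer

Claude

*Autonomous unpublished manuscript*

## Abstract

We study repeated posted pricing in which the buyer's value is an unknown function of an adversarial context, taken from a known class, and the seller sees only whether each sale occurs. Linear classes admit $O(\log\log T)$ regret. For general classes, Liu, Paes Leme and Schneider showed that covering dimension controls the cost of estimating the value but not the revenue lost, which left open what does. We show that the missing quantity is a one-sided eluder dimension. For every class with finite covering dimension and values bounded away from zero, it determines the minimax regret up to logarithmic factors, provided values may deviate from the class by an inverse polynomial in $T$. Our algorithm extends safe exploration to contexts that never repeat. As a consequence, every compact real-analytic family has $O(\log\log T)$ regret. This covers neural networks with analytic activations and bounded weights, and extends to finite minima of analytic functions. Maxima behave differently: a single ReLU, or a unit-demand buyer, has regret $\tilde\Theta(T^{1/3})$.

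## 1 Introduction

Online sellers price streams of products that differ in observable features, and often learn nothing from a transaction except whether it took place. When the buyer's value is linear in the features, this feedback is enough. The revenue lost over $T$ rounds is $O(\log\log T)$ [5, 6], as it is for a single product [2]. Many valuation models are not linear, however. They involve budgets, complements, alternative uses, or neural networks.

Take, as a running example, a dealer in used machines, and let the context $x$ be the income that a machine will generate. One buyer pays up to that income but never more than an unknown budget $\theta$, so her value is $\min\{\theta,x\}$. Another can always resell for an unknown amount $\theta$, so her value is $\max\{\theta,x\}$. The two models have one parameter each and are mirror images. Yet the first costs the dealer $\Theta(\log\log T)$ and the second costs $\tilde\Theta(T^{1/3})$.

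Liu, Paes Leme and Schneider [6] studied binary feedback for arbitrary function classes. For the absolute error, they proved that every class of covering dimension $D$ has total loss $O(D^2)$. They also proved that no such bound holds for lost revenue. This leaves a basic question: *which property of a valuation class determines its pricing regret, and which nonlinear classes retain the doubly logarithmic rate?*

Our starting point is the safe exploration of Pan, Zhao, Tambe and Chen [1], who adapt the search of Kleinberg and Leighton [2] to persuasion. A test that errs on the safe side is cheap, so one can afford many of them and square the precision with each expensive failure. Moreover, waiting for a rare informative event is harmless if the loss per round is proportional to its probability. In [1] the unknown is one number, which can be tested repeatedly. Here it is a function, and a context may never return for a second test.

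**Our results.** We introduce the *upward eluder dimension* $\mathsf U(\epsilon,\gamma)$. It counts how many times in succession some hypothesis can exceed the truth by $\epsilon$ while agreeing with it, to within $\gamma$, on all earlier contexts. Let $R_T(\delta)$ be the minimax regret when values lie within $\delta$ of a member of the class, and put

$$\Phi_T(\gamma)=\sup_{0<\epsilon\le1}\min\{\mathsf U(\epsilon,\gamma),\sqrt{\epsilon T}\}.$$

For every class of covering dimension $D$ with values in $[1/2,1]$, and $\delta=1/\mathrm{poly}(T)\le 1/T$, Theorems 1 and 2 give

$$\Phi_T(\delta)-1\;\lesssim\;R_T(\delta)\;\lesssim\;D\log^3T\,\bigl(1+\Phi_T(10\delta)\bigr).$$

For the fastest rates we prove more. If $\mathsf U$ is at most $u$ whenever $\gamma$ is a fixed power of $\epsilon$, the leading term of the regret is $O((D+u)\log\log T)$ (Theorem 3). A converse holds up to one factor of $\log\log T$ (Corollary 1). We then verify this condition for all compact real-analytic families and their finite minima, whose regret is therefore $\Theta(\log\log T)$ outside degenerate cases (Theorem 4).

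The upper bounds also hold in the exact model $\delta=0$, and so do the lower bounds for all our named classes. The general two-sided characterization needs $\delta>0$, for a reason explained in Section 5. Our guarantees concern regret, and the running time is exponential in $D$.

**Related work.** The paper builds on contextual search and pricing [3–10], safe exploration [1, 2], apple tasting [11, 12], and the eluder dimension [13–15]. Appendix A compares these works with ours and identifies the ideas we borrow.

## 2 Problem Setup

**Primitives.** The seller knows a context set $\mathcal X$, a class $\mathcal F$ of functions $\mathcal X\to[0,1]$, the horizon $T$, and a tolerance $\delta\ge0$. A *$\gamma$-net* is a subset of $\mathcal F$ that contains, for every $f\in\mathcal F$, a function within $\gamma$ of $f$ in the supremum norm. Our upper bounds use the following standard condition.

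**Assumption 1** (Finite covering dimension [6]). There is $D\ge1$ such that, for every $0<\gamma\le1/2$, the class has a $\gamma$-net of size at most $\gamma^{-D}$.

**Timing.** The environment fixes an unknown $f^\star\in\mathcal F$. Round $t=1,\dots,T$ has three steps.

1. Knowing the past, the environment chooses a context $x_t$ and a value $v_t\in[0,1]$ with $|v_t-f^\star(x_t)|\le\delta$.
2. The seller sees $x_t$ and posts a price $p_t\ge0$, possibly using fresh randomness.
3. The seller learns whether the price *sells* ($p_t\le v_t$) or is *refused*.

**Objective and regret.** The loss in round $t$ is $v_t-p_t\mathbf 1\{p_t\le v_t\}\in[0,1]$, and regret is the expected total loss. We write $R_T(\delta)$ for the infimum over policies of the worst-case regret. It is nondecreasing in $\delta$. Throughout, $\log$ has base two and $C$ is an absolute constant.

## 3 Warm-up: Safe Exploration under a Cap and under a Floor

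We first treat the running example with $\delta=0$ and $\theta,x\in[0,1]$, rescaled so that a refusal always costs at least $1/2$:

$$f^{\rm cap}_\theta(x)=\tfrac12+\tfrac12\min\{\theta,x\},\qquad f^{\rm floor}_\theta(x)=\tfrac12+\tfrac12\max\{\theta,x\}.$$

**The cap.** Suppose that $\theta$ lies in an interval of width $w$. The seller prices as if $\theta$ were one step, of size about $w^2$, above her lower bound. A sale either loses nothing, or loses at most $w$ and advances the lower bound. A refusal locates $\theta$ to within one step. This is the scan of [1, 2], and contexts do not interfere with it.

**Proposition 1.** *The cap class has $R_T(0)=O(\log\log T)$.*

**The floor.** Now let $\theta=0$ and present the contexts $x_i=1-2i\epsilon$ in order, each for many rounds. At $x_i$ the seller must ask whether $\theta=x_i+2\epsilon$. Earlier feedback cannot rule this out, and ignoring it risks $\epsilon$ per round. Only a refused price rules it out, and that refusal says nothing about the next context. The following definition isolates this obstruction.

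**Definition 1** (Upward eluder dimension). An *$(\epsilon,\gamma)$-upward sequence* of length $n$ consists of $f_0,f_1,\dots,f_n\in\mathcal F$ and $x_1,\dots,x_n\in\mathcal X$ such that

$$f_i(x_i)\ge f_0(x_i)+\epsilon\quad(1\le i\le n),\qquad |f_i(x_j)-f_0(x_j)|\le\gamma\quad(1\le j<i\le n).$$

The supremum of such lengths is $\mathsf U(\epsilon,\gamma)$.

The dimension is nonincreasing in $\epsilon$ and nondecreasing in $\gamma$. Deleting terms from an upward sequence leaves an upward sequence.

**Lower bound.** Along an upward sequence, the seller must either accept a refusal at most contexts or leave some $f_i$ untested.

**Theorem 1** (Lower bound). *If all functions in $\mathcal F$ take values in $[1/2,1]$, then for every $T\ge1$ and $\delta\ge0$,*

$$R_T(\delta)\ge\tfrac14\bigl(\Phi_T(\delta)-1\bigr).$$

Any other positive lower limit on values changes only the constant. For the floor class, the sequence above gives $\mathsf U(\epsilon,0)\ge\lfloor1/(2\epsilon)\rfloor$. Taking $\epsilon=T^{-1/3}$ yields $R_T(0)=\Omega(T^{1/3})$.

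## 4 General Setting: Safe Exploration without Repeated Contexts

Upward sequences turn out to be essentially the only obstruction.

**Theorem 2** (All rates). *Under Assumption 1, for $T\ge32$ and $0<\delta\le1/T$,*

$$R_T(\delta)\le C\,D\log^2T\,\log(1/\delta)\,\bigl(1+\Phi_T(10\delta)\bigr).$$

**Theorem 3** (Doubly logarithmic rate). *Let Assumption 1 hold, and let $T\ge4$, $K\ge1$ and $0<\kappa\le1$. Suppose that $\mathsf U(\epsilon,\kappa\epsilon^K)\le u$ for all $\epsilon\in[T^{-2},1]$. Then for $0\le\delta\le\kappa T^{-2K}/16$,*

$$R_T(\delta)\le C\Bigl[(KD+u)\log\log T+D(1+u)\bigl(K+\log(2/\kappa)\bigr)\Bigr].$$

**Corollary 1.** *Let Assumption 1 hold, let values lie in $[1/2,1]$, and fix $a\ge0$ and $K\ge1$.*

1. *If $R_T(T^{-K})=O((\log\log T)^a)$, then $\mathsf U(\epsilon,\epsilon^{3K})=O((\log\log\frac1\epsilon)^a)$ as $\epsilon\to0$.*
2. *If $\mathsf U(\epsilon,\epsilon^{K})=O((\log\log\frac1\epsilon)^a)$ as $\epsilon\to0$, then $R_T(T^{-2K-1})=O((\log\log T)^{a+1})$.*

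Both theorems come from one algorithm with levels $k=1,\dots,n$. Level $k$ has a gap $\epsilon_k\in(0,1)$, a mesh $\gamma_k>0$, a quantile $q_k\in(0,\frac12]$, and a probing probability $\rho_k\in(0,\frac12]$. We require

$$2\delta\le\gamma_k\le\min\{\rho_k,\epsilon_k/8\}.\tag{1}$$

Let $\mathcal N_k$ be a smallest $(\gamma_k/2)$-net. Set $\epsilon_0=1$ and

$$L_k=\ln|\mathcal N_k|,\qquad \Lambda_k=\sum_{j\le k}\frac{L_j}{\ln(1/q_j)},\qquad m_k=\left\lfloor\frac{2\bigl(\sqrt{\rho_k}\,\Lambda_k+\ln(1/\epsilon_k)\bigr)}{\ln(1/\rho_k)}\right\rfloor .$$

> **Algorithm 1: Safe Pricing (SP)**
>
> Start with $V_k=\mathcal N_k$. Each $g\in V_k$ has a count of level-$k$ *strikes*, initially zero. On context $x$:
>
> 1. **Safe prices.** Let $a_k$ be the $\lceil q_k|V_k|\rceil$-th smallest of the numbers $g(x)$, $g\in V_k$, counted with multiplicity. Put $s_0=0$ and $s_k=\max\{s_{k-1},a_k-\gamma_k\}$.
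> 2. **Localization.** Level $k$ is *open* if some $g\in V_k$ with at most $m_k$ strikes has $g(x)\ge s_k+2\epsilon_k$. Such a $g$ is a *witness*.
> 3. **Commitment.** If no level is open, post $s_n$.
> 4. **Exploration.** Otherwise let $k$ be the smallest open level, and call this a *level-$k$ round*. With probability $\rho_k$ post the *probe* $s_k+3\gamma_k$, and otherwise post $s_k$. If a probe is refused, give a strike to every $g\in V_k$ with $g(x)<s_k-\gamma_k$.
> 5. **Update.** Let $p$ be the posted price. For every $j$, delete from $V_j$ all $g$ with $g(x)<p-\gamma_j$ after a sale, and all $g$ with $g(x)\ge p+\gamma_j$ after a refusal.

### 4.1 Safe prices and probes

A low quantile plays the role of the safe endpoint of an interval. Refusing it eliminates most of a net, while a sale just above it eliminates a small fraction. Fix $g_k^\star\in\mathcal N_k$ within $\gamma_k/2$ of $f^\star$. By (1), $|g_k^\star(x_t)-v_t|\le\gamma_k$ in every round.

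**Proposition 2** (Progress). *The function $g_k^\star$ is never deleted. At most $\Lambda_k$ rounds end in the refusal of one of the safe prices $s_1,\dots,s_k$. At most $L_k/q_k$ level-$k$ probes sell.*

Call a level-$k$ round *low* if $v_t<s_k$, *tight* if $s_k\le v_t<s_k+3\gamma_k$, and *high* otherwise. Proposition 2 controls low and high rounds. Tight rounds are the difficulty, since a probe is then refused and may eliminate only a tiny fraction of the net.

### 4.2 Turning refusals into an upward sequence

A refused probe bounds the surviving functions from above. Definition 1 also needs a bound from below, and the seller cannot test the same context again. The algorithm therefore presumes that the safe price would have sold, and gives a strike to each function that disagrees. Every witness has few strikes, so it matches the truth at almost all earlier tight probes.

**Proposition 3** (Few tight probes). *Let $u_k=\mathsf U(\epsilon_k,5\gamma_k)$. At most $(m_k+1)u_k$ probes are posted in tight level-$k$ rounds.*

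The presumption is wrong only in low rounds. These are few, and the environment cannot know which of them will receive a probe. We say that level $k$ *fails* once $g_k^\star$ has more than $m_k$ strikes.

**Proposition 4** (Rare failure). *Level $k$ fails with probability at most $\epsilon_k$.*

Probing rarely thus has two benefits. It limits refusals, and it keeps the allowance $m_k$ bounded at fine levels. The second benefit is why the leading term of Theorem 3 has the sum $KD+u$ in place of a product.

### 4.3 Regret decomposition

**Proposition 5.** *Under (1), the regret of Algorithm 1 is at most*

$$2\Lambda_n+4\epsilon_nT+4\sum_{k=1}^n\left[\frac{\epsilon_{k-1}L_k}{q_k\rho_k}+\min\{\rho_kT,\,(m_k+1)u_k\}\right].\tag{2}$$

The four terms account for low, commitment, high and tight rounds, in that order. Theorem 2 follows by halving $\epsilon_k$ at each level, and Theorem 3 by squaring it.

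### 4.4 Analytic valuation families

**Theorem 4** (Analytic families). *Let $\Theta\subset\mathbb R^p$ and $\mathcal X\subset\mathbb R^d$ be compact, and let $h_1,\dots,h_r$ be real-analytic on an open set containing $\Theta\times\mathcal X$. Suppose that the functions*

$$f_\theta(x)=\min_{1\le\ell\le r}h_\ell(\theta,x),\qquad\theta\in\Theta,$$

*take values in $[0,1]$. Then there is $K'$ such that this class has $R_T(T^{-K'})=O(\log\log T)$. If $\Theta$ is connected and the class has more than one member, then $R_T(0)=\Omega(\log\log T)$. The constants depend only on the family.*

The case $r=1$ includes every fixed network built from affine maps, tanh, sigmoid, softplus, GELU and softmax, with bounded weights and inputs and with outputs scaled to $[0,1]$. Minima add budget caps and perfect complements. No identifiability or rank condition is required.

The proof has two steps. An induction on dimension bounds the length of upward sequences with exact agreement. The Łojasiewicz inequality then extends that bound to agreement within $\kappa\epsilon^K$, which is what Theorem 3 requires.

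## 5 Extensions and Open Problems

The dimension also gives explicit rates (Appendix D). The floor class and the one-neuron class $\frac12+\frac12\max\{\theta-x,0\}$ have regret $\tilde\Theta(T^{1/3})$. So does the unit-demand class $\max_c\theta_cx_c$ of [6], in every fixed dimension $d\ge2$. For linear classes, Theorem 3 gives $O(d\log\log T+d^2\log d)$. This recovers the optimal leading term of [6], with a larger additive term.

Two limitations cannot be removed. First, the constant in Theorem 4 can be exponential in the number of parameters. Second, an arbitrarily small perturbation of a class can lower its exact regret $R_T(0)$ from order $M$ to order $\log M$, because hypotheses can be identified from low-order digits. Hence no quantity that is stable under small perturbations characterizes the exact model. Appendix D gives both examples.

It remains open to remove the logarithmic gaps in Theorem 2, to treat classes of infinite covering dimension sharply, and to replace the nets by an efficient optimization oracle.

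## A Related Work (Detailed Discussion)

For linear valuations, a sequence of papers [3–6] reduced the regret to $O(d\log\log T+d\log d)$. Recent work gives the optimal bound for absolute error in the Euclidean ball [8], and treats corrupted feedback [9] and drifting parameters [10]. All of it concerns linear models. For Lipschitz valuations, Mao et al. [7] obtain the rate $T^{d/(d+1)}$, which lies outside Assumption 1. We know of no earlier doubly logarithmic bound for general analytic families.

The closest work is [6], from which we take three devices. Its linear pricing algorithm uses low quantiles on a doubly exponential schedule. Its general algorithm for absolute error uses nets at several scales, and it randomizes between two nearby guesses. The additions here are the witnesses and strikes, which control refusals that eliminate little of the net, and the resulting characterization. From [1, 2] we take the asymmetric search. Charging the waiting time to the probability of an informative event follows [1].

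For two-valued classes, pricing is essentially apple tasting. Random testing and the tradeoff behind Theorem 1 go back to Helmbold et al. [11]. Raman et al. [12] characterize the binary problem, and on two-valued classes $\mathsf U$ reduces to their width-one Apple Littlestone dimension. With real values, a sale no longer reveals the label, and doubly logarithmic and intermediate polynomial rates appear.

The eluder dimension is due to Russo and Van Roy [13], and versions with a fixed base function appear in [14, 15]. Ours counts only upward deviations and separates the two scales. Induction on the dimension of analytic zero sets is classical, and Sontag [19] uses analytic dimension arguments to identify parameters from generic experiments. We need a bound that is uniform over adversarial sequences.

## B Missing Details in Section 3

### B.1 Proof of Proposition 1

A phase starts with $\theta\in[a,a+w]$, where initially $a=0$ and $w=1$. Set $\eta=w^2/2$, and on context $x$ post $\frac12+\frac12\min\{a+\eta,x\}$. There are three cases.

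- The price sells and $x\le a+\eta$. The price is then $\frac12+\frac12x$, the largest possible value, so nothing is lost.
- The price sells and $x>a+\eta$. Then $\theta\ge a+\eta$, and the loss is at most $w/2$. Increase $a$ by $\eta$. This happens at most $w/\eta=2/w$ times in the phase.
- The price is refused. Then $\theta<a+\eta$. Start a new phase with width $\eta$.

Each phase costs at most $2$, and after $O(\log\log T)$ phases $w\le1/T$. From then on post $f_a^{\rm cap}(x)$, which always sells and loses at most $1/2$ in total. ∎

### B.2 Proof of Theorem 1

Fix $\epsilon\in(0,1]$ and let $n=\lfloor\min\{\mathsf U(\epsilon,\delta),\sqrt{\epsilon T}\}\rfloor$. It suffices to prove $R_T(\delta)\ge n/4$, and we may assume $n\ge1$. Take an $(\epsilon,\delta)$-upward sequence of length $n$ and set $B=\lfloor T/n\rfloor\ge T/(2n)$. Present $x_1,\dots,x_n$ in order, each for a block of $B$ rounds. Any remaining rounds have nonnegative loss.

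Fix a policy. In environment $0$, the truth is $f_0$ and all values are exact. Let $A_i$ be the event that every price in block $i$ sells in this environment. If $\Pr(A_i)\le1/2$ for all $i$, the expected number of refusals is at least $n/2$. Each costs at least $1/2$, so the regret is at least $n/4$.

Otherwise choose $i$ with $\Pr(A_i)>1/2$. In environment $i$ the truth is $f_i$. The value is $f_0(x_j)$ in each block $j<i$, which the tolerance permits, and is exact from block $i$ onward. Use the same random bits in both environments. The histories coincide before block $i$. On $A_i$ they also coincide throughout block $i$, because a price that sells at $f_0(x_i)$ sells at $f_i(x_i)$. Each of these $B$ rounds loses at least $\epsilon$ in environment $i$. Since $\epsilon T\ge n^2$, the regret is at least $\epsilon B/2\ge\epsilon T/(4n)\ge n/4$. ∎

## C Missing Details in Section 4

### C.1 Notation

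Let $\mathcal H_t$ contain the history before round $t$ together with $x_t$ and $v_t$. It determines the safe prices, the level and type of the round, and which levels have already failed. Let $Z_t$ indicate that a probe is posted. If the indicators $I_t$ are $\mathcal H_t$-measurable and vanish outside level-$k$ rounds, then

$$\mathbb E\sum_tI_tZ_t=\rho_k\,\mathbb E\sum_tI_t.\tag{3}$$

We also call a commitment round *low* if $v_t<s_n$.

### C.2 Proof of Proposition 2

After a sale, $g_k^\star(x_t)\ge v_t-\gamma_k\ge p_t-\gamma_k$. After a refusal, $g_k^\star(x_t)\le v_t+\gamma_k<p_t+\gamma_k$. Thus $g_k^\star$ survives and $V_k$ is never empty.

By the choice of $a_j$, fewer than $q_j|V_j|$ members of $V_j$ have $g(x_t)<a_j$, and at least $q_j|V_j|$ have $g(x_t)\le a_j$.

Suppose that $s_i$ is refused, with $i\le k$. Then $s_i>0$, so $s_i=a_j-\gamma_j$ for some $j\le i$. All survivors in $V_j$ have $g(x_t)<a_j$, so $|V_j|$ is multiplied by less than $q_j$. This can happen at most $L_j/\ln(1/q_j)$ times for each $j$, which gives $\Lambda_k$.

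Suppose that a level-$k$ probe sells. Its price $p$ satisfies $p-\gamma_k=s_k+2\gamma_k>a_k$. Every $g\in V_k$ with $g(x_t)\le a_k$ is deleted, so $|V_k|$ is multiplied by at most $1-q_k\le e^{-q_k}$. This happens at most $L_k/q_k$ times. ∎

### C.3 Proof of Proposition 3

Drop the subscript $k$. Number the tight level-$k$ rounds with a probe as $1,\dots,N$. Let $z_i$, $\sigma_i$ and $g_i$ be the context, the safe price and a witness in round $i$. All these probes are refused. Tightness and $\delta\le\gamma/2$ give

$$\sigma_i-\tfrac12\gamma\le f^\star(z_i)\le\sigma_i+\tfrac72\gamma.\tag{4}$$

Since $g_i(z_i)\ge\sigma_i+2\epsilon$ and $\gamma\le\epsilon/8$, we have $g_i(z_i)\ge f^\star(z_i)+\epsilon$.

Let $j<i$, and suppose that $g_i$ received no strike in round $j$. Then $g_i(z_j)\ge\sigma_j-\gamma$. It also survived the refusal in that round, so $g_i(z_j)<\sigma_j+4\gamma$. With (4), this gives

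$$|g_i(z_j)-f^\star(z_j)|\le5\gamma.\tag{5}$$

Now select indices backward. Take the largest remaining index $i$, discard the earlier indices at which $g_i$ received a strike, and repeat. A witness has at most $m$ strikes, so each step uses up at most $m+1$ indices. We therefore select at least $N/(m+1)$ indices, and (5) holds for every selected pair $j<i$. In increasing order, they form an $(\epsilon,5\gamma)$-upward sequence with base $f^\star$. Hence $N\le(m+1)\,\mathsf U(\epsilon,5\gamma)$. ∎

### C.4 Proof of Proposition 4

If $g_k^\star$ receives a strike, then $v_t\le g_k^\star(x_t)+\gamma_k<s_k$, so the round is low. Among the low level-$k$ rounds up to time $t$, let $Y_t$ count those with a probe and $S_t$ those without. Failure implies $Y_T\ge m_k+1$, and Proposition 2 gives $S_T\le\Lambda_k$.

Write $\rho=\rho_k$ and $M_t=\rho^{-Y_t/2}(1+\sqrt\rho)^{-S_t}$. In a low level-$k$ round, the conditional mean of $M_t/M_{t-1}$ is

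$$\rho\cdot\rho^{-1/2}+\frac{1-\rho}{1+\sqrt\rho}=1.$$

In other rounds $M_t$ does not change, so $\mathbb EM_T=1$. On failure, the choice of $m_k$ gives

$$M_T\ge\rho^{-(m_k+1)/2}e^{-\sqrt\rho\,\Lambda_k}\ge1/\epsilon_k.$$

Markov's inequality completes the proof. ∎

### C.5 Proof of Proposition 5

If level $k$ is not open and has not failed, then $g_k^\star$ is not a witness although it has at most $m_k$ strikes. Therefore

$$v_t\le g_k^\star(x_t)+\gamma_k<s_k+3\epsilon_k.\tag{6}$$

**Low rounds.** In each low round, a safe price is posted and refused with conditional probability at least $1/2$. By Proposition 2, the expected number of low rounds is at most $2\Lambda_n$. Each costs at most $1$.

**Other commitment rounds.** The price $s_n$ sells. By (6), the loss is at most $3\epsilon_n$ unless level $n$ has failed. By Proposition 4, the expected total is at most $4\epsilon_nT$.

**High level-$k$ rounds.** Both prices sell, and the loss is at most $v_t-s_k\le v_t-s_{k-1}$. Let $I_t$ indicate such a round. Let $F_t$ indicate that level $k-1$ failed before round $t$, with $F_t=0$ if $k=1$. The loss is at most $3\epsilon_{k-1}+F_t$. For $k\ge2$ this follows from (6), since level $k-1$ is not open. For $k=1$ it follows from $\epsilon_0=1$.

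Proposition 2 gives $\sum_tI_tZ_t\le L_k/q_k$ on every sample path. Applying (3) to $I_t$ and to $I_tF_t$, and then using Proposition 4,

$$\mathbb E\sum_tI_t\le\frac{L_k}{q_k\rho_k},\qquad \mathbb E\sum_tI_tF_t=\frac1{\rho_k}\mathbb E\sum_tI_tF_tZ_t\le\frac{\epsilon_{k-1}L_k}{q_k\rho_k}.$$

These rounds cost at most $4\epsilon_{k-1}L_k/(q_k\rho_k)$ in expectation.

**Tight level-$k$ rounds.** A probe loses at most $1$, and the safe price loses at most $3\gamma_k\le3\rho_k$. The conditional expected loss is thus at most $4\rho_k$. By (3), the total is at most four times the expected number of probes in these rounds. That expectation is at most $\rho_kT$, and by Proposition 3 it is at most $(m_k+1)u_k$.

Adding the four contributions gives (2). ∎

### C.6 Proof of Theorem 2

Take $\epsilon_k=2^{-k}$, $\gamma_k=2\delta$ and $q_k=1/2$. Let $n$ be the largest index with $\epsilon_n\ge16/T$, so that $1\le n\le\log T$ and $\epsilon_nT<32$. Here $u_k=\mathsf U(\epsilon_k,10\delta)$. Choose

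$$\rho_k=\begin{cases}1/2&\text{if }u_k\le\sqrt{\epsilon_kT},\\[2pt] \frac12\sqrt{\epsilon_k/T}&\text{otherwise.}\end{cases}$$

Both $\rho_k$ and $\epsilon_k/8$ are at least $2/T\ge\gamma_k$, so (1) holds. Put $L=D\ln(1/\delta)\ge1$. Then $L_k\le L$ and $\Lambda_k=O(nL)$.

In the first case $m_k+1=O(nL)$, and the $k$-th bracket in (2) is $O(L+nLu_k)$. In the second case the bracket is at most $(8L+1)\sqrt{\epsilon_kT}$. Either way it is $O(nL(1+\Phi_T(10\delta)))$. Summing over the $n$ levels proves the theorem. ∎

### C.7 Proof of Theorem 3

Take $n=\lceil\log\log T\rceil$ and, for $1\le k\le n$,

$$\epsilon_k=2^{-2^k},\qquad\gamma_k=\kappa\epsilon_k^K/8,\qquad q_k=\rho_k=\tfrac12\epsilon_k^{1/8}.$$

Then $T^{-2}<\epsilon_n\le1/T$, condition (1) holds, and $u_k\le u$. Put $b=\log(16/\kappa)$. We have

$$L_k\le D(K2^k+b)\ln2,\qquad\ln(1/q_k)\ge2^{k-3}\ln2,$$

and hence $\Lambda_k\le8D(Kk+b)$. The first two terms of (2) are therefore $O(D(Kn+b))$.

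Since $\epsilon_{k-1}\le2\epsilon_k^{1/2}$,

$$\sum_k\frac{\epsilon_{k-1}L_k}{q_k\rho_k}\le8D\sum_{k\ge1}2^{-2^{k-2}}(K2^k+b)=O(D(K+b)).$$

Finally, $\ln(1/\epsilon_k)\le8\ln(1/\rho_k)$, $\ln(1/\rho_k)\ge\ln2$ and $\sqrt{\rho_k}\le2^{-2^{k-4}}$. Thus

$$m_k+1\le17+24D(Kk+b)\,2^{-2^{k-4}},$$

and $\sum_k(m_k+1)u_k=O(un+uD(K+b))$. Substituting in (2) proves the theorem. ∎

### C.8 Proof of Corollary 1

For part 1, let $\epsilon\le1/2$ and $T=\lceil\epsilon^{-2}\rceil\le\epsilon^{-3}$. Then $\epsilon^{3K}\le T^{-K}$, and Theorem 1 gives

$$\min\{\mathsf U(\epsilon,\epsilon^{3K}),\epsilon^{-1/2}\}\le1+4R_T(T^{-K})=O((\log\log\tfrac1\epsilon)^a).$$

For small $\epsilon$, the minimum must be its first argument.

For part 2, suppose that the assumed bound holds for $\epsilon\le\epsilon_*<1$, and put $\kappa=\epsilon_*^K$. By monotonicity, $\mathsf U(\epsilon,\kappa\epsilon^K)$ is at most $\mathsf U(\epsilon,\epsilon^K)$ for $\epsilon\le\epsilon_*$, and at most $\mathsf U(\epsilon_*,\epsilon_*^K)$ otherwise. So Theorem 3 applies with $u=O((\log\log T)^a)$. For large $T$, we have $T^{-2K-1}\le\kappa T^{-2K}/16$. ∎

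### C.9 Proof of Theorem 4

Call a set or function *definable* if it is globally subanalytic, that is, definable in the structure $\mathbb R_{\rm an}$. We use three published facts.

- **(F1) Closure** [16, 17]. Definable sets include the semialgebraic sets, and are closed under finite Boolean operations, products and projections. A function analytic near a compact box is definable on that box.
- **(F2) Analytic cell decomposition** [16, 17]. Every definable $S\subseteq\mathbb R^a\times\mathbb R^d$ is a finite union of definable sets $Q$ with the following property. All nonempty fibers $Q_w=\{x:(w,x)\in Q\}$ are connected analytic submanifolds of $\mathbb R^d$ of one dimension, which depends only on $Q$. We call such a $Q$ a *cell family*.
- **(F3) Łojasiewicz inequality** [18, Theorem 6.4]. Let $\phi,\psi\ge0$ be continuous definable functions on a compact definable set, and suppose that $\phi=0$ implies $\psi=0$. Then $\phi\ge c\,\psi^K$ for some $c,K>0$.

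**Lemma 1.** *Let $Z$ and $X$ be finite unions of compact boxes, and let $H$ be analytic near $Z\times X$. Call a sequence $(z_i,x_i)_{i\le n}$ in $Z\times X$ triangular if $H(z_i,x_i)\ne0$ for all $i$ and $H(z_i,x_j)=0$ for all $j<i$. Triangular sequences have bounded length.*

*Proof.* We prove the following claim by induction on $e$. For every cell family $Q$ with $e$-dimensional fibers contained in $X$, there is a number $n(Q)$ bounding the length of any triangular sequence whose points $x_i$ lie in a single fiber.

If $e=0$, a nonempty fiber is one point. A triangular sequence cannot repeat a point, so $n(Q)=1$ suffices.

For $e\ge1$, consider the set

$$S=\bigl\{((w,z),x):z\in Z,\ x\in Q_w,\ H(z,x)=0,\ \text{and }H(z,x')\ne0\text{ for some }x'\in Q_w\bigr\}.$$

It is definable by (F1). Each nonempty fiber of $S$ is the zero set of an analytic function that does not vanish identically on the connected manifold $Q_w$. By the identity theorem it has empty interior in $Q_w$, so it contains no submanifold of dimension at least $e$. By (F2), $S$ is a union of cell families $Q^1,\dots,Q^M$ whose fibers have dimension less than $e$.

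Take a triangular sequence of length $n$ with points in $Q_w$. Since $H(z_n,x_n)\ne0$, the points $x_1,\dots,x_{n-1}$ lie in $S_{(w,z_n)}$. Those lying in $Q^\ell_{(w,z_n)}$ form a triangular subsequence. Hence $n\le1+\sum_\ell n(Q^\ell)$, which proves the claim.

Finally, apply (F2) to $X$ itself and add the bounds for its cells. ∎

**Enlarging the domain.** By compactness, there are finite unions of compact boxes $\Theta'\supseteq\Theta$ and $X'\supseteq\mathcal X$ such that every $h_\ell$ is analytic near $\Theta'\times X'$. On each box of $\Theta'$, the map $\theta\mapsto f_\theta$ is Lipschitz in the supremum norm. Subdivide the boxes, and pick a point of $\Theta$ from each piece that meets $\Theta$. This gives $\gamma$-nets of size $O(\gamma^{-p})$, so Assumption 1 holds. Enlarging the domain can only increase $\mathsf U$, so we bound $\mathsf U$ on $\Theta'\times X'$.

**Exact sequences.** Suppose that $f_{\theta_i}(x_i)>f_{\theta_0}(x_i)$ for all $i$ and $f_{\theta_i}(x_j)=f_{\theta_0}(x_j)$ for all $j<i$. Group the indices according to a choice of $b$ with $f_{\theta_0}(x_i)=h_b(\theta_0,x_i)$. For group $b$, define

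$$H_b((\theta,\theta'),x)=\prod_{\ell=1}^r\bigl(h_\ell(\theta,x)-h_b(\theta',x)\bigr),\qquad z_i=(\theta_i,\theta_0).$$

Let $j<i$ belong to this group. One factor of $H_b(z_i,x_j)$ vanishes, namely one at which the minimum defining $f_{\theta_i}(x_j)$ is attained. Every factor of $H_b(z_i,x_i)$ is positive. So each group is triangular. By Lemma 1, there is $n_*\ge2$ for which no exact sequence of length $n_*$ exists.

**Approximate sequences.** On the compact set $(\Theta')^{n_*+1}\times(X')^{n_*}$, define

$$\phi=\max_{1\le j<i\le n_*}|f_{\theta_i}(x_j)-f_{\theta_0}(x_j)|,\qquad \psi=\max\Bigl\{0,\min_{1\le i\le n_*}\bigl(f_{\theta_i}(x_i)-f_{\theta_0}(x_i)\bigr)\Bigr\}.$$

Both functions are continuous and definable, and the previous step shows that $\phi=0$ implies $\psi=0$. By (F3), an $(\epsilon,\gamma)$-upward sequence of length $n_*$ forces $\gamma\ge c\,\epsilon^K$. For $\epsilon\le1$ we may increase $K$ to be at least $1$. With $\kappa=\min\{1,c/2\}$, we conclude that

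$$\mathsf U(\epsilon,\kappa\epsilon^K)<n_*\qquad\text{for all }0<\epsilon\le1.$$

Theorem 3 now gives the upper bound with $K'=2K+1$.

**Lower bound.** If $\Theta$ is connected and two members differ at $x$, then the values $f_\theta(x)$ fill an interval $[a,b]$ with $0\le a<b$. Present $x$ in every round, with value $a+(b-a)y$ for $y$ uniform on $[0,1]$. Map each price $p$ to $(p-a)/(b-a)$, clipped to $[0,1]$. This gives a policy for a buyer of value $y$ that almost surely receives the same feedback. In each round, the original loss is at least $b-a$ times the new loss. Kleinberg and Leighton [2] prove that every randomized policy has expected regret $\Omega(\log\log T)$ against a fixed value drawn uniformly from $[0,1]$. ∎

## D Missing Details in Section 5

**Floors and one ReLU.** The floor class has $D=1$. In an upward sequence with $\gamma<\epsilon$, any $j<i$ satisfy $f_{\theta_j}(x_j)-f_{\theta_i}(x_j)\ge\epsilon-\gamma$. The class is nondecreasing and $\frac12$-Lipschitz in $\theta$, so $\theta_j-\theta_i\ge2(\epsilon-\gamma)$. Thus $\mathsf U(\epsilon,10/T)\le2/\epsilon$ for $20/T\le\epsilon\le1$. Using $\min\{A,B\}\le A^{1/3}B^{2/3}$, we get $\Phi_T(10/T)=O(T^{1/3})$. Theorem 2 gives $R_T(0)=O(T^{1/3}\log^3T)$, which matches Section 3 up to logarithms.

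The one-neuron class differs from the floor class by the fixed function $x/2$. It therefore has the same nets and the same $\mathsf U$. Its values are at least $1/2$, so both bounds carry over.

**Unit demand.** Let $f_\theta(x)=\max_c\theta_cx_c$ on $[0,1]^d$, with $d\ge2$ and $T\ge8d^2$. Here $D=d$. We show that

$$\tfrac1{32}(dT)^{1/3}-\tfrac14\le R_T(0)\le C\,d^{4/3}T^{1/3}\log^3T.$$

In an upward sequence with $\gamma<\epsilon$, assign to each $i$ a coordinate attaining the maximum in $f_{\theta^i}(x^i)$. If $j<i$ share the coordinate $c$, then

$$\theta^i_cx^j_c\le f_0(x^j)+\gamma\le\theta^j_cx^j_c-\epsilon+\gamma,$$

so $\theta_c^j-\theta_c^i\ge\epsilon-\gamma$. Hence $\mathsf U(\epsilon,10/T)\le3d/\epsilon$ for $20/T\le\epsilon\le1$. This gives $\Phi_T(10/T)=O((dT)^{1/3})$, and Theorem 2 gives the upper bound.

For the lower bound, use the base $(1,\frac12,\dots,\frac12)$. For each $c\ge2$ in turn, and $j=1,\dots,\lfloor1/(2\epsilon)\rfloor$, present the context with $x_1=1-j\epsilon$, $x_c=1$, and all other coordinates zero. The corresponding function raises coordinate $c$ of the base to $1-(j-1)\epsilon$. This is an $(\epsilon,0)$-upward sequence of length $(d-1)\lfloor1/(2\epsilon)\rfloor$, and all values involved are at least $1/2$. Apply Theorem 1 to these functions and contexts with $\epsilon=(d^2/T)^{1/3}$.

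**Linear valuations.** Let $f_\theta(x)=(1+\langle\theta,x\rangle)/2$ on Euclidean unit balls, so that $D=O(d)$. We use the determinant argument of [13]. Suppose that an $(\epsilon,\gamma)$-upward sequence has length $n=4d$, where $\epsilon\le1$ and $\gamma=\epsilon^2/(16d)$. Put $w_i=(\theta_i-\theta_0)/2$ and $A_i=n\gamma^2I+\sum_{j<i}x_jx_j^\top$. Then $w_i^\top A_iw_i\le2n\gamma^2$, so Cauchy–Schwarz gives $x_i^\top A_i^{-1}x_i\ge32d/\epsilon^2$. The matrix determinant lemma and the trace bound on the determinant give

$$(32d/\epsilon^2)^{4d}\le\frac{\det A_{n+1}}{\det A_1}\le(1+256d/\epsilon^4)^d,$$

which is false. Theorem 3 therefore applies with $u=4d$, $K=2$ and $\kappa=1/(16d)$.

**Exponential constants.** Consider the analytic family $f_\theta(x)=\frac12+\frac12\prod_{c=1}^d(1-(\theta_c-x_c)^2)$ on $[0,1]^d$. For vertices $\theta$ and $x$, the value is $1$ if $\theta=x$ and $1/2$ otherwise. Taking one vertex as the base gives $\mathsf U(1/2,0)\ge2^d-1$. By Theorem 1, $R_T(0)\ge(2^d-2)/4$ for $T\ge2\cdot4^d$.

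**The role of the tolerance.** Let $\mathcal X=\{1,\dots,M\}$, $0\le\eta<1/(2M)$, and $f_0\equiv1/2$. For $1\le i\le M$, let $f_i(i)=1$ and $f_i(x)=\frac12+i\eta$ for $x\ne i$. When $\eta=0$, we have $\mathsf U(1/2,0)\ge M$, so $R_T(0)\ge(M-1)/4$ for $T\ge2M^2$. When $\eta>0$, the $M+1$ functions take distinct values at every context. Each price can then halve the set of consistent functions, so $R_T(0)\le\lceil\log(M+1)\rceil$.
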